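\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}

\title{An elementary proof of global well-posedness for the\\ Vlasov-Poisson system with massless electrons in the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griffin-Pickering and Iacobelli proved that the Vlasov-Poisson system with massless electrons (VPME) is globally well-posed in the torus, in dimensions two and three, among solutions with bounded density. We give a short, self-contained proof of their theorem, in which finite kinetic energy replaces their higher moment assumption. The three-dimensional a priori bound comes from differentiating one explicit functional of pairs of particles. The proof uses no decomposition of trajectories, no propagation of higher moments, no optimal transport and no compensated integrability.
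\end{abstract}

\section{Introduction}

This paper concerns the motion of the ions in a collisionless, unmagnetised plasma. Ions and electrons evolve on very different time scales, so kinetic models usually follow only one of the two species. Following the electrons, against a fixed uniform background of ions, gives the \emph{Vlasov-Poisson system}
\begin{equation}\label{vp}
(VP)\qquad \partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\qquad E=-\nabla U,\qquad \Delta U=1-\rho_f .
\end{equation}
Here $f(t,\cdot,\cdot)$ is a probability density on $\TT^d\times\RR^d$ and $\rho_f=\int f\di v$.

In three dimensions, global classical solutions were obtained by Pfaffelmoser \cite{Pf} and Schaeffer \cite{Sch}, who split phase space into regions around a given trajectory, and by Lions and Perthame \cite{LP}, who propagated velocity moments. The periodic problem was treated by Batt and Rein \cite{BR}, Pallard \cite{Pal}, and Chen and Chen \cite{CC}. Loeper \cite{Loe} used optimal transport to show that solutions with bounded density are unique.

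The shortest route to the three-dimensional bound that we know of is recent. Wang \cite{W1} showed that $\rho_f\in L^2_{t,x}$, by combining a lower bound for the determinant of the mass-momentum tensor with Serre's compensated integrability inequality \cite{Se1,Se2}. As Wu \cite{Wu} points out, this estimate controls the velocity support through Gronwall's lemma. The difficulty is then carried by Serre's inequality, whose proof relies on the Monge-Amp\`ere equation.

\paragraph{The system with massless electrons.}
To follow the ions instead, one takes the electrons to be in thermal equilibrium, with density $e^U$. The resulting model is
\begin{equation}\label{vpme}
(VPME)\qquad
\begin{cases}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\\
E=-\nabla U,\qquad \Delta U=e^U-\rho_f,\\
f|_{t=0}=f_0\ge0,\qquad \int_{\TT^d\times\RR^d}f_0\di x\di v=1 .
\end{cases}
\end{equation}
Weak solutions in $\RR^3$ go back to Bouchut \cite{Bou}; for rough data in the torus see Choi, Koo and Song \cite{CKS}. Global well-posedness in $\TT^2$ and $\TT^3$ is due to Griffin-Pickering and Iacobelli \cite{GPI}. Their proof combines variational and Schauder estimates for the potential, a Wasserstein stability estimate, the trajectory estimates of \cite{CC}, and a compactness argument for a regularised system.

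Our purpose is to prove their theorem by elementary means. The main step is Proposition~\ref{prop:key}. It says that, on average in time, no ball of radius $r$ in $\TT^3$ carries more mass than $Cr^{3/2}$. This has the same scaling as the $L^2$ bound of \cite{W1} and serves the same purpose, but it follows from a one-page computation. Apart from basic analysis, the only facts we use without proof are the bounds \eqref{kernel} on the Green function and Osgood's lemma.

The functional in that computation belongs to a well-known family. Its unweighted form is the one-dimensional interaction functional of Bony \cite{Bony} and Cercignani \cite{Cer}, summed over the coordinate directions. It is related to the interaction Morawetz estimate of \cite{CKSTT} and to the kinetic version of Moini \cite{Moi}. One-particle multipliers of this type were applied to \eqref{vp} by Gasser, Jabin and Perthame \cite{GJP}. Closest in form is Wang's work \cite{W2} on the relativistic system in $\RR^3$. There a two-particle functional with momentum weights controls the long-range part of the force, and square function estimates control the rest. To our knowledge, the weight \eqref{psi} and the resulting bound on the mass of balls are new. The other steps adapt classical arguments, which are credited where they appear.

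\section{Results and Outline}

\subsection{Main Result}

Let $\cP$ be the set of probability measures on $\TT^d\times\RR^d$, with the narrow topology. A \emph{solution with bounded density} on $[0,T]$ is a curve $f\in C([0,T];\cP)$ with $\rho_f\in L^\infty([0,T]\times\TT^d)$ that solves \eqref{vpme} in the sense of distributions, where $U(t)\in W^{1,2}(\TT^d)$ and $e^{U(t)}\in L^1(\TT^d)$. By narrow continuity, the bound on $\rho_f(t)$ then holds at every time. The energy is
\[
\mathcal E[f]=\frac12\int_{\TT^d\times\RR^d}|v|^2f\di x\di v+\int_{\TT^d}\Big(\frac12|\nabla U|^2+Ue^U\Big)\di x .
\]

\begin{thm}\label{thm:main}
Let $d=2,3$, and let $f_0$ be a probability density on $\TT^d\times\RR^d$ such that
\begin{equation}\label{data}
f_0(x,v)\le\frac{C_0}{1+|v|^{k_0}}\quad\text{for some }k_0>d,\qquad \int_{\TT^d\times\RR^d}|v|^2f_0\di x\di v<\infty .
\end{equation}
Then \eqref{vpme} has a global weak solution $f\in C([0,\infty);\cP)$ with $\rho_f\in L^\infty_{\rm loc}([0,\infty);L^\infty(\TT^d))$, and only one in this class. It conserves $\mathcal E$, and for a constant $C$ depending only on $f_0$,
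\begin{equation}\label{growth}
\|\rho_f(t)\|_\infty+\|E(t)\|_\infty\le Ce^{Ct}\qquad\text{for all }t\ge0 .
\end{equation}
If $f_0$ has compact support, then the supports of $f(t)$, $0\le t\le T$, lie in a fixed compact set for each $T>0$.
\end{thm}

\begin{remark}
The main theorem of \cite{GPI} assumes the same pointwise bound and a finite moment of order $m_0>d(d-1)$. Since $d(d-1)\ge2$, it is contained in Theorem~\ref{thm:main}. By \eqref{growth} and \eqref{increment} below, every velocity moment that is finite initially stays finite. We do not treat data without pointwise decay, for which \cite{GPI} has a separate existence result.
\end{remark}

\subsection{Strategy}

\subsubsection{The Electric Field and Uniqueness}

In Section~\ref{sec:field}, the maximum principle reduces the stability of the nonlinear field to that of the Coulomb field. We deduce that moving every particle by at most $\delta$ changes $E$ by $O(\delta\log(1/\delta))$ in $L^\infty$. This one estimate gives the log-Lipschitz regularity of $E$, the uniqueness of solutions (Section~\ref{sec:unique}), and the convergence of Picard's iteration (Section~\ref{sec:construction}).

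\subsubsection{The A Priori Bound and Existence}

Global existence rests on a bound for $Q(t)=1+\int_0^t\|E(s)\|_\infty\di s$, which we prove in Section~\ref{sec:apriori}. Let $m(t,r)$ be the largest mass contained in a ball of radius $r$. The field is controlled by $\int_0^\infty m(t,r)r^{-d}\di r$, and the decay of $f_0$ gives $m\le CQ^dr^d$. For $d=2$, this and the trivial bound $m\le1$ yield an inequality that is linear in $Q$. For $d=3$ we need $m\le Cr^{3/2}$ on average in time, whereas the energy gives only $r^{6/5}$.

The gain comes from the following observation. Since $f$ is bounded, a small ball can hold a large mass only if most pairs of particles in it are fast and have a large relative velocity. Such pairs separate quickly, and the interaction functional counts these separations. We weight each pair by a quantity comparable to $\min\{|v|,|v'|\}^2$. This is large enough to produce the exponent $3/2$, and small enough for the energy to control every error term.

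\subsubsection{Notation}

We set $\TT^d=\RR^d/\mathbb Z^d$, write $|x-y|$ for the distance on $\TT^d$, and write $z=(x,v)$. The norm of $L^p$ is $\|\cdot\|_p$, and $Y_\#\mu$ is the image of a measure $\mu$ under a map $Y$. The set of probability densities on $\TT^d$ that are bounded by $M$ is $\cD_M$. Constants $c,C>0$ may vary between lines and may always depend on $d$.

Let $G$ be the zero-mean solution of $-\Delta G=\delta_0-1$, and let $K=-\nabla G$. The function $G$ is smooth away from $0$, and near $0$ it differs from the Newtonian potential by a smooth function. Hence, for $d=2,3$,
\begin{equation}\label{kernel}
|K(x)|\le C|x|^{1-d},\qquad |\nabla K(x)|\le C|x|^{-d},\qquad G\in L^{\frac{d+2}2},\qquad K\in L^{\frac{d+2}4}.
\end{equation}

Finally, let $\omega(\delta)=\delta\,(1+\log^+(1/\delta))$, with $\omega(0)=0$. This function is continuous and increasing, $\omega(\delta)\ge\delta$, and $\int_0^1\di\delta/\omega(\delta)=\infty$. We use \emph{Osgood's lemma} \cite[Lemma 3.4]{BCD} in the following form. Suppose that $D\ge0$ is bounded and measurable and that $D(t)\le a+L\int_0^t\omega(D(s))\di s$ on $[0,T]$. Then $D=0$ if $a=0$, and in general $\sup D$ is bounded by a function of $(a,L,T)$ that tends to $0$ with $a$.

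\section{Properties of the Electric Field}\label{sec:field}

\subsection{Existence and Comparison}

\begin{prop}\label{prop:U}
For $\rho\in\cD_M$, the equation $\Delta U=e^U-\rho$ has exactly one solution $U=U[\rho]\in W^{1,2}(\TT^d)$ with $e^U\in L^1$. It is of class $C^1$, and with $E[\rho]=-\nabla U[\rho]$ we have
\begin{equation}\label{Ubound}
E[\rho]=K*(\rho-e^U),\qquad \|U\|_\infty\le C\|\rho\|_{\frac{d+2}d},
\end{equation}
where $C$ does not depend on $M$. Moreover, for $\rho_1,\rho_2\in\cD_M$,
\begin{equation}\label{reduction}
\|E[\rho_1]-E[\rho_2]\|_\infty\le C_M\|K*(\rho_1-\rho_2)\|_\infty .
\end{equation}
\end{prop}

\begin{proof}
We use the decomposition of Han-Kwan and Iacobelli \cite{HKI}, which also underlies \cite{GPI}:
\[
U=\bar U+\widehat U,\qquad \bar U=G*\rho,\qquad \Delta\widehat U=e^{\bar U+\widehat U}-1 .
\]
Since $G\in W^{1,1}$, convolution with $G$ maps $L^\infty$ into $C^1$ and $C^1$ into $C^2$. In particular $\bar U\in C^1$.

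\emph{Existence.} We use constant sub- and supersolutions, as in \cite{KW}. Put $A=\|\bar U\|_\infty$, $\lambda=e^{2A}$ and $H(x,u)=\lambda u+1-e^{\bar U(x)+u}$. For $|u|\le A$,
\[
0\le\partial_uH\le\lambda-e^{-2A},\qquad -\lambda A\le H(x,-A)\le H(x,u)\le H(x,A)\le\lambda A .
\]
The operator $(\lambda-\Delta)^{-1}$ is convolution with a nonnegative kernel of mass $1/\lambda$. Therefore $u\mapsto(\lambda-\Delta)^{-1}H(\cdot,u)$ is a contraction of the closed ball of radius $A$ in $C(\TT^d)$. Its fixed point $\widehat U$ solves $\Delta\widehat U=e^U-1$, so it equals $G*(1-e^U)$ up to a constant. It follows that $\widehat U\in C^1$, and then that $\widehat U\in C^2$. This also gives the formula for $E[\rho]$. By H\"older's inequality, $\|U\|_\infty\le2A\le C\|\rho\|_{(d+2)/d}$.

\emph{Uniqueness.} If $U'$ is another solution, test the difference of the two equations with $\tanh(U-U')\in W^{1,2}\cap L^\infty$. The gradient term is nonnegative, so $\int(e^U-e^{U'})\tanh(U-U')\di x\le0$. Hence $U=U'$.

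\emph{Comparison.} At a maximum point of $\widehat U_1-\widehat U_2$ we have $e^{U_1}-e^{U_2}=\Delta(\widehat U_1-\widehat U_2)\le0$. At that point, therefore, $\widehat U_1-\widehat U_2\le\bar U_2-\bar U_1$. Exchanging the indices, we obtain $\|\widehat U_1-\widehat U_2\|_\infty\le\|\bar U_1-\bar U_2\|_\infty$. Since $\bar U_1-\bar U_2$ has zero mean and gradient $-K*(\rho_1-\rho_2)$,
\[
\|U_1-U_2\|_\infty\le2\|\bar U_1-\bar U_2\|_\infty\le C\|K*(\rho_1-\rho_2)\|_\infty .
\]
Now \eqref{reduction} follows from \eqref{Ubound}, because $K\in L^1$ and $|e^{U_1}-e^{U_2}|\le C_M|U_1-U_2|$.
\end{proof}

\subsection{Stability under Displacement of the Charges}

The kernel estimate in the next proof is familiar from vortex dynamics; see \cite{MP,Hau}.

\begin{prop}\label{prop:stab}
Let $\mu$ be a probability measure, and let $Y_1,Y_2$ be measurable maps into $\TT^d$ with $|Y_1-Y_2|\le\delta$. If $\rho_i=(Y_i)_\#\mu\in\cD_M$ for $i=1,2$, then
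\[
\|E[\rho_1]-E[\rho_2]\|_\infty\le C_M\,\omega(\delta).
\]
\end{prop}

\begin{proof}
By \eqref{reduction}, it is enough to bound $\int|K(x-Y_1)-K(x-Y_2)|\di\mu$ uniformly in $x$. Where $|x-Y_1|\le2\delta$ we also have $|x-Y_2|\le3\delta$, so this set contributes at most $2M\int_{|y|\le3\delta}|K|\di y\le CM\delta$. Elsewhere, a shortest segment from $x-Y_1$ to $x-Y_2$ stays at distance at least $|x-Y_1|/2$ from $0$. By \eqref{kernel} the integrand is then at most $C\delta|x-Y_1|^{-d}$. This part contributes at most
\[
CM\delta\int_{\{y\in\TT^d:\,|y|>2\delta\}}|y|^{-d}\di y\le CM\omega(\delta).\qedhere
\]
\end{proof}

We call a force $F:[0,T]\times\TT^d\to\RR^d$ \emph{admissible}, with constant $L$, if it is continuous and $|F(t,x)-F(t,y)|\le L\,\omega(|x-y|)$ for all $t,x,y$.

\begin{lem}\label{lem:adm}
If $t\mapsto\rho(t)\in\cD_M$ is narrowly continuous, then $E[\rho(t)]$ is admissible, with a constant that depends only on $M$.
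\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:stab} with $\mu=\rho(t)$, $Y_1(y)=y$ and $Y_2(y)=y+h$. Since $E[\cdot]$ commutes with translations, this gives the modulus of continuity in $x$. For a continuous kernel $k$, the map $t\mapsto k*\rho(t)$ is continuous into $C(\TT^d)$. As $\rho\le M$ and $K$ is an $L^1$ limit of continuous kernels, the same holds for $K*\rho(t)$. Continuity in time now follows from \eqref{reduction}.
\end{proof}

\section{Uniqueness for Solutions With Bounded Density}\label{sec:unique}

\begin{thm}\label{thm:unique}
Two solutions of \eqref{vpme} with bounded density on $[0,T]$ and the same initial datum coincide.
\end{thm}

We argue along the characteristics $Z_t=(X_t,V_t)$ of an admissible force $F$, defined by
\begin{equation}\label{char}
\dot X_t=V_t,\qquad \dot V_t=F(t,X_t),\qquad Z_0(z)=z .
\end{equation}
For two forces $F_1,F_2$, with $F_1$ admissible with constant $L$, the gap $\delta(t)=|X^1_t-X^2_t|+|V^1_t-V^2_t|$ between characteristics starting at the same point satisfies
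\begin{equation}\label{gap}
\delta(t)\le\int_0^t\Big((1+L)\,\omega(\delta(s))+\|F_1(s)-F_2(s)\|_\infty\Big)\di s .
\end{equation}
The following lemma is classical (compare \cite[Chapter 3]{BCD}), and we include a proof.

\begin{lem}\label{lem:linear}
If $F$ is admissible, then \eqref{char} defines homeomorphisms $Z_t$ of $\TT^d\times\RR^d$ that preserve Lebesgue measure. For $g_0\in\cP$, the curve $(Z_t)_\#g_0$ is the only weak solution $g\in C([0,T];\cP)$ of
$\partial_tg+v\cdot\nabla_xg+F\cdot\nabla_vg=0$ with $g(0)=g_0$.
\end{lem}

\begin{proof}
Peano's theorem and Osgood's lemma give a unique continuous flow $Z_{t,s}$ from any time $s$ to any time $t$. By the chain rule, $(Z_t)_\#g_0$ is a weak solution. Let $F^\e$ be a mollification of $F$ in $x$ at scale $\e<1/2$, so that
\[
\|F^\e-F\|_\infty\le L\omega(\e),\qquad \|\nabla_xF^\e\|_\infty\le CL\log(1/\e).
\]
Its flow $Z^\e_{t,s}$ is $C^1$ and preserves Lebesgue measure, by Liouville's theorem. It converges uniformly to $Z_{t,s}$, by \eqref{gap} and Osgood's lemma. Hence $Z_{t,s}$ preserves Lebesgue measure too.

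Let $g$ be any weak solution, let $s<t$, and let $\varphi\in C^1_c$. The function $\phi(\sigma,\cdot)=\varphi\circ Z^\e_{t,\sigma}$, for $\sigma\in[s,t]$, is $C^1$, has compact support, and solves the transport equation with force $F^\e$. By Gronwall's lemma, $|\nabla\phi|\le C_{\varphi,T}\,\e^{-CL(t-s)}$. Using $\phi$ as a test function gives
\[
\Big|\int\varphi\di g(t)-\int\varphi\circ Z^\e_{t,s}\di g(s)\Big|
=\Big|\int_s^t\!\!\int(F-F^\e)\cdot\nabla_v\phi\di g(\sigma)\di\sigma\Big|
\le C_{\varphi,T,L}\,\omega(\e)\,\e^{-CL(t-s)} .
\]
If $CL(t-s)<1$, we let $\e\to0$ and find $g(t)=(Z_{t,s})_\#g(s)$. Finitely many such steps cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The fields $E_i=E[\rho_{f_i}]$ are admissible by Lemma~\ref{lem:adm}, so $f_i(t)=(Z^i_t)_\#f_0$ by Lemma~\ref{lem:linear}. Let $D(t)$ be the supremum of the gap $\delta(t)$ over all starting points. It is bounded, because the fields are. Proposition~\ref{prop:stab}, with $\mu=f_0$ and $Y_i=X^i_t$, gives $\|E_1(t)-E_2(t)\|_\infty\le C\omega(D(t))$. By \eqref{gap}, $D(t)\le C\int_0^t\omega(D(s))\di s$. Osgood's lemma shows that $D=0$.
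\end{proof}

\section{Control of the Density}\label{sec:apriori}

In this section $f_0$ satisfies \eqref{data}, and constants depend only on $f_0$.

\begin{prop}\label{prop:apriori}
Every solution of \eqref{vpme} with bounded density on $[0,T]$ conserves $\mathcal E$ and satisfies \eqref{growth} on $[0,T]$. The constant $C$ depends neither on $T$ nor on the assumed bound for the density.
\end{prop}

\subsection{Transport and Energy Estimates}

Let $F$ be any admissible force, let $f(t)=(Z_t)_\#f_0=f_0\circ Z_t^{-1}$, and put $Q(t)=1+\int_0^t\|F(s)\|_\infty\di s$. Then $0\le f\le C_0$ and
\begin{equation}\label{increment}
|V_t(x,v)-v|\le Q(t).
\end{equation}
For $|v|\ge2Q(t)$ it follows that $f(t,x,v)\le C_0(|v|/2)^{-k_0}$. Integrating in $v$, as in the final step of \cite{GPI}, we obtain
\begin{equation}\label{rhoQ}
\|\rho_f(t)\|_\infty\le CQ(t)^d .
\end{equation}
For the rest of the section, $f$ is a solution with bounded density and $\rho=\rho_f$. By Lemmas~\ref{lem:adm} and~\ref{lem:linear}, the above applies with $F=E$.

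\begin{lem}\label{lem:energy}
The energy is conserved, and for all $t\in[0,T]$,
\begin{equation}\label{basic}
\int|v|^2f\di x\di v+\|\rho\|_{\frac{d+2}d}+\|U\|_\infty+\int\rho\,|E|\di x\le C .
\end{equation}
\end{lem}

\begin{proof}
Consider the concave functional $J_t(\phi)=1+\int\big(\rho(t)\phi-\frac12|\nabla\phi|^2-e^\phi\big)\di x$ on $C^1(\TT^d)$. The potential $U(t)$ is a critical point, and hence a maximiser. Testing the equation for $U$ with $1$ and with $U$ shows that the maximum is
$W(t)=\int\big(\frac12|\nabla U|^2+Ue^U\big)\di x$. Thus
\[
\int(\rho(t)-\rho(s))\,U(s)\di x\le W(t)-W(s)\le\int(\rho(t)-\rho(s))\,U(t)\di x .
\]
The outer terms equal $-\int_s^t\int E(\sigma,X_\theta)\cdot V_\theta\,f_0\di z\di\theta$, with $\sigma=s$ and $\sigma=t$ respectively. Divide by $t-s$ and let $t\to s$. Since $E$ is continuous and \eqref{increment} holds, dominated convergence gives
\[
W'(s)=-\int E(s,X_s)\cdot V_s\,f_0\di z=-\frac{\mathrm d}{\mathrm ds}\,\frac12\int|V_s|^2f_0\di z .
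\]
So $\mathcal E$ is conserved. It is finite initially, because $\rho_{f_0}$ is bounded. Since $Ue^U\ge-1$, the first term in \eqref{basic} is bounded.

For every $a>0$ we have $\rho\le Ca^d+a^{-2}\int|v|^2f\di v$. Optimising in $a$ gives $\rho^{(d+2)/d}\le C\int|v|^2f\di v$, which bounds the second term. The third is then bounded by \eqref{Ubound}, which also yields
\begin{equation}\label{Epoint}
|E|\le C+|K|*\rho .
\end{equation}
Finally, Young's inequality gives $\int\rho\,(|K|*\rho)\di x\le\|K\|_{(d+2)/4}\,\|\rho\|_{(d+2)/d}^2\le C$.
\end{proof}

Define
\[
m(t,r)=\sup_{x\in\TT^d}\int_{|y-x|<r}\rho(t,y)\di y .
\]
Insert \eqref{kernel} and the identity $|y|^{1-d}=(d-1)\int_{|y|}^\infty r^{-d}\di r$ into \eqref{Epoint}, and recall \eqref{rhoQ}. This gives
\begin{equation}\label{layer}
Q'(t)=\|E(t)\|_\infty\le C+C\int_0^\infty\frac{m(t,r)}{r^d}\di r,\qquad m(t,r)\le\min\{1,\,CQ(t)^dr^d\}.
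\end{equation}
By \eqref{rhoQ} and \eqref{Epoint}, $\|\rho\|_\infty+\|E\|_\infty\le CQ^d$. To prove Proposition~\ref{prop:apriori}, it therefore remains to show that $Q(t)\le Ce^{Ct}$.

\subsection{Two Dimensions}

\begin{proof}[Proof of Proposition~\ref{prop:apriori} for $d=2$]
Splitting the integral in \eqref{layer} at $r=1/Q$, we find
\[
Q'\le C+C\int_0^{1/Q}Q^2\di r+C\int_{1/Q}^\infty r^{-2}\di r\le CQ .
\]
Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Three Dimensions}

The following estimate is the main step of the paper.

\begin{prop}\label{prop:key}
Let $d=3$. For all $r>0$ and $0\le s<t\le T$,
\[
\int_s^tm(\theta,r)^{10/3}\di\theta\le C\,(1+t-s)\,r^5 .
\]
\end{prop}

\begin{proof}
Since $m\le1$, we may assume that $r\le1/8$.

\emph{Step 1: the functional.} Let $\eta$ be the $1$-periodic function equal to $\frac1{4r}\big(1-\frac{|y|}{4r}\big)_+$ for $|y|\le\frac12$. It is nonnegative, has mean $1$, and satisfies $\eta\ge\frac1{8r}$ on $[-2r,2r]$. Hence $\beta(y)=\int_0^y(\eta-1)$ is periodic and $C^1$, with $|\beta|\le1$. For $v,v'\in\RR^3$ put
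\begin{equation}\label{psi}
w=v-v',\qquad \psi(v,v')=\frac{|v|^2|v'|^2}{|v|^2+|v'|^2},\qquad \psi(0,0)=0 .
\end{equation}
The function $\psi$ is $C^1$, and $\nabla_v\psi=2v\,|v'|^4/(|v|^2+|v'|^2)^2$. Since $|w|^2\le2(|v|^2+|v'|^2)$, we have
\begin{equation}\label{psibounds}
\psi|w|\le2|v||v'|^2,\qquad \psi|w|^2\le2|v|^2|v'|^2,\qquad \psi+|w||\nabla_v\psi|\le4|v'|^2 .
\end{equation}
Write $f'=f(t,x',v')$, and define
\[
\Phi(z,z')=\psi(v,v')\sum_{i=1}^3w_i\,\beta(x_i-x_i'),\qquad I(t)=\iint\Phi\,ff'\di z\di z' .
\]
The first inequality in \eqref{psibounds}, together with \eqref{basic}, gives $|I(t)|\le C$, uniformly in $r$.

\emph{Step 2: its derivative.} We have $I(t)=\iint\Phi(Z_t(z),Z_t(z'))f_0(z)f_0(z')\di z\di z'$. By \eqref{psibounds} and \eqref{increment}, the time derivative of $\Phi(Z_t(z),Z_t(z'))$ is bounded on $[0,T]$ by a multiple of $(1+|v|^2)(1+|v'|^2)$. We may therefore differentiate under the integral. Using the symmetry $\Phi(z,z')=\Phi(z',z)$, we obtain
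\[
I'(t)=\iint\psi\sum_{i=1}^3w_i^2\big(\eta(x_i-x_i')-1\big)ff'\di z\di z'
+2\iint E(t,x)\cdot\nabla_v\Phi\;ff'\di z\di z' .
\]
The last two inequalities in \eqref{psibounds} bound both error terms by products of quantities in \eqref{basic}:
\[
\iint\psi|w|^2ff'\le2\Big(\int|v|^2f\Big)^2\le C,\qquad
\iint|E(t,x)|\,|\nabla_v\Phi|\,ff'\le C\int\rho|E|\int|v'|^2f'\le C .
\]
Let $B\subset\TT^3$ be any ball of radius $r$, and set $g(v)=\int_Bf(t,x,v)\di x$. For $x,x'\in B$, each $\eta(x_i-x_i')$ is at least $\frac1{8r}$. Since $\eta\ge0$ everywhere,
\begin{equation}\label{Iprime}
I'(t)\ge\frac1{8r}\iint\psi|w|^2g(v)g(v')\di v\di v'-C .
\end{equation}

\emph{Step 3: most pairs in $B$ are fast and separate quickly.} Let $\kappa=\int g\di v$ be the mass in $B$, and suppose that $\kappa>0$. Since $g\le C_0|B|$, the integral of $g$ over any ball of radius $a$ is at most $C_1r^3a^3$, where $C_1=(4\pi/3)^2C_0$. Choose $a$ so that $C_1r^3a^3=\kappa/4$. Each of the three sets
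\[
\{|v|\le a\},\qquad\{|v'|\le a\},\qquad\{|v-v'|\le a\}
\]
then has $g\otimes g$ measure at most $\kappa^2/4$. The complement of their union has measure at least $\kappa^2/4$, and on it $\psi\ge a^2/2$ and $|w|\ge a$. Therefore
\[
\iint\psi|w|^2g(v)g(v')\di v\di v'\ge\frac{a^4\kappa^2}8=c\,\frac{\kappa^{10/3}}{r^4}.
\]
Insert this in \eqref{Iprime} and take the supremum over $B$, noting that $I$ does not depend on $B$. We get
\[
I'(t)\ge c\,r^{-5}m(t,r)^{10/3}-C .
\]
Integrating in time and using $|I|\le C$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori} for $d=3$]
Let $0\le s<t\le T$ with $t-s\le1$. Proposition~\ref{prop:key} and H\"older's inequality give
\[
\int_s^tm(\theta,r)\di\theta\le C(t-s)^{7/10}\,r^{3/2}\qquad\text{for all }r>0 .
\]
Integrate \eqref{layer} over $[s,t]$. Use the last bound for $r>Q(t)^{-2}$, and the bound $m(\theta,r)\le CQ(t)^3r^3$ for smaller $r$. This yields
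\begin{align*}
Q(t)-Q(s)&\le C(t-s)+C(t-s)\int_0^{Q(t)^{-2}}Q(t)^3\di r+C(t-s)^{7/10}\int_{Q(t)^{-2}}^\infty r^{-3/2}\di r\\
&\le C_2\,(t-s)^{7/10}\,Q(t).
\end{align*}
Fix $\tau\in(0,1]$ with $C_2\tau^{7/10}\le1/2$; it depends only on $f_0$. Then $Q(t)\le2Q(s)$ whenever $t-s\le\tau$. Since $Q(0)=1$, we conclude that $Q(t)\le2^{1+t/\tau}$.
\end{proof}

\section{Construction of Solutions}\label{sec:construction}

We first solve a system in which the size of the force is capped. Proposition~\ref{prop:apriori} then shows that a sufficiently high cap is never reached.

\subsection{Truncated VPME}

Let $\Pi_R$ be the nearest-point projection of $\RR^d$ onto the closed ball of radius $R$ about $0$. It is $1$-Lipschitz. The iteration below is modelled on the Lagrangian construction for the two-dimensional Euler equation \cite{MP}.

\begin{lem}\label{lem:truncated}
Let $f_0$ satisfy \eqref{data}, and let $T,R>0$. There is an admissible force $F$ on $[0,T]$ such that $f(t)=(Z_t)_\#f_0$ has bounded density and $F=\Pi_RE[\rho_f]$.
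\end{lem}

\begin{proof}
Set $F_0=0$. Given an admissible $F_n$ with $|F_n|\le R$, let $Z^n$ be its flow, and put
\[
\rho_n(t)=(X^n_t)_\#f_0,\qquad F_{n+1}(t)=\Pi_RE[\rho_n(t)] .
\]
By \eqref{rhoQ}, $\rho_n(t)\in\cD_M$ with $M=C(1+RT)^d$. By Lemma~\ref{lem:adm}, all the $F_n$ are thus admissible with one constant $L$. The functions
\[
D_n(t)=\sup_{j,l\ge n}\,\sup_z\big(|X^j_t-X^l_t|+|V^j_t-V^l_t|\big)
\]
are uniformly bounded and nonincreasing in $n$. For $j,l\ge n+1$, Proposition~\ref{prop:stab} gives $\|F_j(t)-F_l(t)\|_\infty\le C_M\omega(D_n(t))$. Hence, by \eqref{gap},
\[
D_{n+1}(t)\le C_M\int_0^t\omega(D_n(s))\di s .
\]
By dominated convergence, $D=\lim_nD_n$ satisfies $D(t)\le C_M\int_0^t\omega(D(s))\di s$, and so $D=0$. The displayed inequality then shows that $D_n\to0$ uniformly on $[0,T]$.

Consequently $F_n$ converges uniformly to an admissible force $F$ with $|F|\le R$. Let $Z$ be its flow and $f(t)=(Z_t)_\#f_0$. Then $\rho_f\le M$ by \eqref{rhoQ}, and $Z^n\to Z$ uniformly by \eqref{gap} and Osgood's lemma. Proposition~\ref{prop:stab} gives $E[\rho_n]\to E[\rho_f]$, whence $F=\Pi_RE[\rho_f]$.
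\end{proof}

\subsection{Global Well-posedness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T>0$, and let $C$ be the constant of Proposition~\ref{prop:apriori}. Choose $R$ larger than both $Ce^{CT}$ and $\|E[\rho_{f_0}]\|_\infty$, and let $f$ be given by Lemma~\ref{lem:truncated}. By Lemma~\ref{lem:adm}, the function $t\mapsto\|E[\rho_f(t)]\|_\infty$ is continuous, and it starts below $R$.

Suppose that it first reaches $R$ at a time $T_*\in(0,T]$. On $[0,T_*]$ the truncation has no effect, so $f$ is a solution of \eqref{vpme} with bounded density there. Proposition~\ref{prop:apriori} gives $\|E(T_*)\|_\infty\le Ce^{CT}<R$, a contradiction. Hence $f$ solves \eqref{vpme} on all of $[0,T]$.

By Theorem~\ref{thm:unique}, the solutions obtained for different $T$ agree on their common intervals. They define a global solution, which is unique in the stated class. Conservation of energy and \eqref{growth} follow from Proposition~\ref{prop:apriori}. Finally, if $f_0$ is supported in $\{|v|\le R_0\}$, then \eqref{increment} shows that $f(t)$ is supported in $\TT^d\times\{|v|\le R_0+Q(T)\}$ for all $t\le T$.
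\end{proof}

\end{document}
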